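\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp thresholds]{Sharp thresholds for Wente's estimate in the Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which moduli of continuity of $V$ and which Lorentz norms of $\nabla V$ Wente's estimate holds for the Neumann problem with right hand side $\det\nabla V$. The critical H\"older exponent is $1/2$. Whenever the estimate fails, every integrable function on the boundary occurs exactly as the boundary flux. We also find the optimal rearrangement invariant conditions, and treat boundary conditions of Robin type.
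\end{abstract}

\maketitle

\section{introduction}

Let $D\subset\R^2=\C$ be the unit disc. For $V=(a,b)\in H^1(D,\R^2)$ put $J=J(a,b)=\det\nabla V$. The Dirichlet problem
\begin{equation}\label{eq:D}
\left\{\begin{aligned}-\Delta w&=J&&\text{in }D\\ w&=0&&\text{on }\partial D\end{aligned}\right.
\end{equation}
has a better solution than the integrability of $J$ suggests \cite{Wente,BC,Topping}.

\begin{theorem}[Wente]\label{thm:wente}
The solution of \eqref{eq:D} belongs to $H^1_0(D)\cap C(\overline D)$, and
$\norm{w}_\infty+\norm{\nabla w}_2\le C\norm{\nabla a}_2\norm{\nabla b}_2$.
\end{theorem}

We study the corresponding Neumann problem
\begin{equation}\label{eq:N}
\left\{\begin{aligned}-\Delta u&=J&&\text{in }D\\ \partial_\nu u&=-\frac1{2\pi}\int_DJ&&\text{on }\partial D,\end{aligned}\right.
\qquad\qquad\int_{\partial D}u=0 .
\end{equation}
Hirsch \cite{Hirsch} showed that neither $\norm u_\infty$ nor $\norm{\nabla u}_2$ is controlled by the $L^\infty$ norm of $V$ and the Lorentz norm $\norm{\nabla V}_{2,1}$. He also obtained a single such $V$ with $u\notin H^1$. Independently, Da Lio and Palmurella \cite{DP} gave a counterexample in $H^1\cap L^\infty$, and noted that the estimate does hold if $a$ or $b$ has zero trace. We know of no later improvement; see \cite[Appendix D]{CLZ} for a recent account.

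The aim of this paper is to find exactly where the estimate breaks down, and how badly. The difference between the two problems is carried by the \emph{flux} $g=-\partial_\nu w$. It satisfies $\norm g_{L^1(\partial D)}\le\frac12\int_D\abs{\nabla V}^2$, and
\begin{equation}\label{eq:split}
u=w+\cS g,\qquad \cS g(x):=-\frac1\pi\int_{\partial D}\log\abs{x-\zeta}\,g(\zeta)\,d\sigma(\zeta).
\end{equation}

A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(t)/t$ is nonincreasing. Let $[a]_{\omega,E}$ be the supremum of $\abs{a(x)-a(y)}/\omega(\abs{x-y})$ over $x\ne y$ in $E$. For $0<q\le2$ we call the pair $(\omega,q)$ \emph{regularizing} if
\[
q<2\ \text{ and }\ \sup_{0<t<1}\frac{\omega(t)}{\sqrt t}<\infty,
\qquad\text{or}\qquad
q=2\ \text{ and }\ \int_0^1\frac{\omega(t)^2}{t^2}\,dt<\infty .
\]
Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
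Let $\omega$ be a modulus and $0<q\le 2$.
\begin{itemize}
\item[(i)] If $(\omega,q)$ is regularizing, then for all $a,b\in H^1(D)$
\[
\norm u_\infty+\norm{\nabla u}_2\le C_{\omega,q}\big([a]_{\omega,\partial D}+\norm{\nabla a}_{2,q}\big)\norm{\nabla b}_2 .
\]
\item[(ii)] If $(\omega,q)$ is not regularizing, then for every real $g\in L^1(\partial D)$ and every $\varepsilon>0$ there is a harmonic $V\in H^1\cap C(\overline D,\R^2)$ whose flux is exactly $g$, and such that
\begin{gather*}
\norm V_\infty+[V]_{\omega,\overline D}+\norm{u-\cS g}_\infty+\norm{\nabla(u-\cS g)}_2\le\varepsilon,\\
\frac12\int_D\abs{\nabla V}^2\le\norm g_1+\varepsilon,\qquad
\norm{\nabla V}_{2,q}\le C_q(\norm g_1+\varepsilon)^{1/2}.
\end{gather*}
If $q<2$, the same $V$ satisfies the last bound for all exponents in $(0,2]$.
\end{itemize}
\end{theorem}

Thus for $V\in C^{0,\lambda}$ with $\nabla V\in L^{2,q}$, Wente's estimate holds if and only if $\lambda>\frac12$, or $\lambda=\frac12$ and $q<2$. The setting of \cite{Hirsch} is $\omega\equiv1$, $q=1$. Part (i) restricts only one component of $V$, while (ii) is achieved with both restricted. The constant $\frac12$ in the energy bound is optimal for every $g\ne0$. The theorem holds on every smooth bounded planar domain, see Theorem \ref{thm:domains}.

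Part (ii) contrasts with the interior problem. Jacobians of $H^1(\R^2)$ maps lie in the Hardy space \cite{CLMS}, and Suragan \cite{Suragan} has recently shown that they do not fill it. The flux, on the other hand, fills all of $L^1$. For every $L^1$ right hand side one has $\nabla u\in L^{2,\infty}$, and nothing better holds in the Lorentz scale, even for conformal maps:

\begin{corollary}\label{cor:bad}
If $(\omega,q)$ is not regularizing, there is a holomorphic $V\in C(\overline D)$ with $[V]_{\omega,\overline D}<\infty$ and $\nabla V\in L^{2,q}(D)$ such that, for every neighbourhood $U$ of every boundary point, $u\notin L^\infty(U\cap D)$ and $\nabla u\notin L^{2,p}(U\cap D)$ for all $p<\infty$.
\end{corollary}

Part (i) comes from an exact replacement for the zero trace condition of \cite{DP}. We write $a^h$ for the harmonic function with the same trace as $a$.

\begin{theorem}\label{thm:fixed}
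Fix $a\in H^1(D)$.
\begin{itemize}
\item[(i)] $u\in L^\infty(D)$ for every $b\in H^1(D)$ if and only if
\[
K(a)^2:=\sup_{\zeta\in\partial D}\int_D\abs{\nabla a^h(y)}^2\log^2\frac4{\abs{y-\zeta}}\,dy<\infty .
\]
In this case $\norm u_\infty+\norm{\nabla u}_2\le C(\norm{\nabla a}_2+K(a))\norm{\nabla b}_2$.
\item[(ii)] $u\in H^1(D)$ for every $b\in H^1(D)$ if and only if there is $C$ with $\int_D\abs L^2\abs{\nabla a^h}^2\le C\int_D\abs{L'}^2$ for all holomorphic polynomials $L$ with $L(0)=0$.
\end{itemize}
\end{theorem}

The condition in (ii) says that $\abs{\nabla a^h}^2dy$ is a Carleson measure for the Dirichlet space \cite{Stegenga}. The same condition governs Hankel type forms on that space \cite{RW,ARSW}, and (ii) is an elementary relative of those results.

Next we ask which integrability of $\nabla V$ suffices by itself. We write $f^*$ for the decreasing rearrangement of $\abs f$.

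\begin{theorem}\label{thm:ri}
Let $\varphi,\psi\in L^2(0,\pi)$ be nonnegative and nonincreasing, and let $m(t)=\int_0^t\varphi\psi$. Consider all $a,b\in H^1(D)$ with $(\nabla a)^*\le\varphi$ and $(\nabla b)^*\le\psi$. Then $u\in L^\infty(D)$ for all these pairs if and only if $\int_0^\pi m(t)\frac{dt}t<\infty$, and $u\in H^1(D)$ for all these pairs if and only if $\int_0^\pi m(t)^2\frac{dt}t<\infty$.
\end{theorem}

For example, $\abs{\nabla V}^2\log^s(e+\abs{\nabla V})\in L^1$ forces $u\in L^\infty$ exactly when $s\ge1$, and $u\in H^1$ exactly when $s\ge\frac12$. The sufficiency proofs use only $\abs J\le\abs{\nabla a}\abs{\nabla b}$, so in this scale the determinant structure gains nothing.

Finally, \cite{Hirsch} shows that the $H^1$ estimate fails for mixed boundary conditions of Robin type. We obtain one map that works for all of them, for $L^\infty$ as well as $H^1$.

\begin{theorem}\label{thm:robin}
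The map $V$ of Corollary \ref{cor:bad} can be chosen with the following property. Let $E\subset\partial D$ be open, let $\alpha,\beta,\gamma\in\R$ with $\alpha\ne0$, and let $v\in W^{1,1}(D)$ satisfy
\begin{equation}\label{eq:R}
\left\{\begin{aligned}-\Delta v&=J&&\text{in }D\\ \alpha\,\partial_\nu v+\beta\,\partial_\tau v+\gamma v&=0&&\text{on }E.\end{aligned}\right.
\end{equation}
Then $v$ is neither bounded nor of class $H^1$ near any point of $E$.
\end{theorem}

The examples of \cite{Hirsch} are M\"obius maps concentrating at one point. We use instead high powers of Blaschke products and lacunary series, which concentrate along the whole circle. They are superposed by an iteration modelled on that of Nash \cite{Nash}. The exponent $\frac12$ is familiar from Young's integral \cite{Young} and from the distributional Jacobian \cite{BN}, where lacunary series also give the extremal examples.

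Section \ref{sec:known} fixes notation and recalls standard facts. Section \ref{sec:flex} proves Theorem \ref{thm:main}(ii) and Corollary \ref{cor:bad}. The positive results are proved in Section \ref{sec:pos}, and Theorem \ref{thm:ri} in Section \ref{sec:ri}. Section \ref{sec:general} deals with other boundary conditions and other domains.

\section{some known results}\label{sec:known}

We write $\delta=\delta(z)=1-\abs z$, and $\bar\xi$ for the mean of a real function $\xi$ over $\partial D$. The Lorentz quasinorms are $\norm f_{2,q}^q=\int_0^\infty(t^{1/2}f^*(t))^q\frac{dt}t$. Recall that $\norm f_2\le C_q\norm f_{2,q}$ for $q\le2$.

Let $f\in L^1(D)$. Problems \eqref{eq:D} and \eqref{eq:N} with $f$ in place of $J$ have unique solutions in $W^{1,1}$, see \cite[Section 2]{Hirsch}. The weak form of \eqref{eq:N} is
\begin{equation}\label{eq:weak}
\int_D\nabla u\cdot\nabla\xi=\int_Df\,(\xi-\bar\xi)\qquad\text{for all Lipschitz }\xi .
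\end{equation}
The solutions are given by the Green functions
\[
G_{D}(x,y)=-\frac1{2\pi}\log\frac{\abs{x-y}}{\abs{1-x\bar y}},\qquad
G_{N}(x,y)=-\frac1{2\pi}\log\big(\abs{x-y}\abs{1-x\bar y}\big).
\]
Since $\abs{x-y}\le\abs{1-x\bar y}\le2$,
\begin{equation}\label{eq:GN}
\abs{G_N(x,y)}\le\frac1\pi\log\frac4{\abs{x-y}},\qquad G_N(x,y)\ge\frac1{2\pi}\log\frac4{\abs{x-y}}-C .
\end{equation}

Let $P(y,\zeta)=\frac{1-\abs y^2}{2\pi\abs{y-\zeta}^2}$, and let $P[g]$ denote the Poisson integral of $g$. The \emph{balayage} of $f$ is
\[
\cB f(\zeta)=\int_DP(y,\zeta)f(y)\,dy,\qquad\zeta\in\partial D .
\]
We have $\norm{\cB f}_1\le\norm f_1$, with equality if $f\ge0$. Also $\int_{\partial D}\xi\,\cB f=\int_D\xi f$ for harmonic $\xi\in C(\overline D)$. Splitting a smooth $\xi$ as $\xi^h+(\xi-\xi^h)$ gives
\begin{equation}\label{eq:flux}
\int_D(\nabla w\cdot\nabla\xi-f\xi)=-\int_{\partial D}\xi\,\cB f ,
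\end{equation}
so the flux is $g=\cB f$. The harmonic function $h=u-w$ is
\begin{equation}\label{eq:h}
h(x)=-\frac1\pi\int_D\log\abs{1-x\bar y}\,f(y)\,dy=\cS g(x),
\end{equation}
which is \eqref{eq:split}. Differentiating in $\rho=\abs x$, we find
\begin{equation}\label{eq:radial}
\rho\,\partial_\rho h=P[g]-\bar g .
\end{equation}

\begin{lemma}\label{lem:energy}
We have $\norm{\nabla h}_2^2\le2\norm h_\infty\norm f_1$. Moreover $\norm{\nabla h}_2\in[0,\infty]$ is the supremum of $\int_Df\xi$ over harmonic polynomials $\xi$ with $\xi(0)=0$ and $\norm{\nabla\xi}_2\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, $\int_{\abs x<\rho}\nabla h\cdot\nabla\xi=\int_0^{2\pi}\big((P[g]-\bar g)\xi\big)(\rho e^{i\theta})\,d\theta$. The choice $\xi=h$ gives the first claim. For a harmonic polynomial with $\xi(0)=0$, the right side tends to $\int_{\partial D}g\xi=\int_Df\xi$ as $\rho\to1$. The second claim follows by expanding $h$ in homogeneous harmonic polynomials, which are orthogonal.
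\end{proof}

The next lemma is recorded in \cite{DP}. We include the classical argument, compare \cite{BC}.

\begin{lemma}\label{lem:zero}
If $a$ or $b$ lies in $H^1_0(D)$, then $\norm u_\infty+\norm{\nabla u}_2\le C\norm{\nabla a}_2\norm{\nabla b}_2$.
\end{lemma}

\begin{proof}
By antisymmetry, density and extension we may assume $a\in C_c^\infty(D)$ and $b\in C_c^\infty(\R^2)$. Use polar coordinates about any $p\in\R^2$, and let $a_\rho$ be the circular mean of $a$. Integration by parts and Wirtinger's inequality give
\[
\Big|\int\log\abs{y-p}\,J\,dy\Big|=\Big|\int_0^\infty\!\!\int_0^{2\pi}(a-a_\rho)\,\partial_\theta b\,d\theta\,\frac{d\rho}\rho\Big|\le\norm{\nabla a}_2\norm{\nabla b}_{L^2(\R^2)} .
\]
Since $\int J=0$ and $\abs{1-x\bar y}=\abs x\abs{y-1/\bar x}$, this bounds \eqref{eq:h}. Now apply Lemma \ref{lem:energy} and Theorem \ref{thm:wente}.
\end{proof}

The function $\partial_za^h$ is the Bergman projection of $\partial_za$. This projection is bounded on $L^p(D)$ for $1<p<\infty$ \cite{Zhu}. Hence real interpolation \cite[Theorem 5.3.1]{BL} gives
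\begin{equation}\label{eq:bergman}
\norm{\nabla a^h}_{2,q}\le C_q\norm{\nabla a}_{2,q},\qquad 0<q\le2 .
\end{equation}

If $F,G$ are holomorphic and $V=F+\overline G$, then
\begin{equation}\label{eq:FG}
J=\abs{F'}^2-\abs{G'}^2,\qquad\tfrac12\abs{\nabla V}^2=\abs{F'}^2+\abs{G'}^2 .
\end{equation}
We put $TF=\cB(\abs{F'}^2)$, so that $\norm{TF}_1=\norm{F'}_2^2$. Up to a constant factor, $TF$ is the local Dirichlet integral of Richter and Sundberg \cite{RS}.

Let $\cO$ be the set of functions holomorphic near $\overline D$. For $F\in\cO$ the Dirichlet solution with right hand side $\abs{F'}^2$ is
\begin{equation}\label{eq:wF}
w_F=\tfrac14\big(P[\abs F^2]-\abs F^2\big),\qquad 0\le w_F\le\tfrac14\norm F_\infty^2 .
\end{equation}
If $\Theta$ is a finite Blaschke product with zeros $z_j$, then $w_\Theta=\frac14(1-\abs\Theta^2)$. On $\partial D$ this yields the known identities
\begin{equation}\label{eq:blaschke}
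2\,T\Theta=\partial_\nu\abs\Theta=\abs{\Theta'}=\sum_j\frac{1-\abs{z_j}^2}{\abs{\zeta-z_j}^2}.
\end{equation}
Finally, integration in polar coordinates gives, for integers $k,l\ge1$,
\begin{equation}\label{eq:monomial}
\cB\big((z^k)'\,\overline{(z^l)'}\big)(\zeta)=\tfrac12\min(k,l)\,\zeta^{k-l}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:flex}

In this section $(\omega,q)$ is not regularizing and $[\,\cdot\,]_\omega=[\,\cdot\,]_{\omega,\overline D}$. We shall use
\begin{equation}\label{eq:omega}
\omega(t)\ge\omega(s)\min(1,t/s)\qquad(s,t>0).
\end{equation}
In particular $[A]_\omega<\infty$ for $A\in\cO$. The main step is to produce a given positive flux approximately, with a small holomorphic function.

\begin{proposition}\label{prop:block}
Let $r$ be a strictly positive trigonometric polynomial. There are $F_n\in\cO$ with
\[
\norm{F_n}_\infty+[F_n]_\omega\to0,\qquad\norm{TF_n-r}_1\to0,\qquad\norm{F_n'}_{2,q}\le C_q\norm r_1^{1/2}.
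\]
If $q<2$, the same sequence satisfies the last bound for all exponents in $(0,2]$.
\end{proposition}

The amplitude of the flux will be adjusted by the following lemma.

\begin{lemma}\label{lem:mult}
Let $A,p_n\in\cO$ with $\norm{p_n}_\infty\to0$ and $Tp_n\to r_0$ in $L^1(\partial D)$. Then $T(Ap_n)\to\abs A^2r_0$ in $L^1(\partial D)$.
\end{lemma}

\begin{proof}
The functions $p_n'$ are bounded in $L^2(D)$ and tend to $0$ locally uniformly. Since $A'p_n\to0$ uniformly, $\abs{(Ap_n)'}^2-\abs A^2\abs{p_n'}^2\to0$ in $L^1(D)$. Moreover
\[
\big\|\cB(\abs A^2\abs{p_n'}^2)-\abs A^2\,Tp_n\big\|_1\le\int_D\abs{p_n'(y)}^2e(y)\,dy,
\]
where $e(y)=\int_{\partial D}P(y,\zeta)\big|\abs{A(y)}^2-\abs{A(\zeta)}^2\big|\,d\sigma(\zeta)$. The function $e$ is bounded and tends to $0$ as $\abs y\to1$, so the right side tends to $0$.
\end{proof}

Every positive real analytic function on $\partial D$ equals $\abs A^2$ for some $A\in\cO$: take the exponential of a holomorphic function whose real part on $\partial D$ is half its logarithm.

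\begin{proof}[Proof of Proposition \ref{prop:block} for $q<2$]
We choose the local frequency inversely proportional to $r$. This makes the size of the gradient essentially constant along the circle, which is what the Lorentz norm requires.

The function $1/r$ is the uniform limit of $\zeta\mapsto\int_{\partial D}P(\rho\eta,\zeta)r(\eta)^{-1}d\sigma(\eta)$ as $\rho\to1$. Approximate this integral by a Riemann sum with positive rational coefficients and clear denominators. By \eqref{eq:blaschke} we obtain a finite Blaschke product $\Theta$ and a number $M>0$ with
\[
M/2\le r\abs{\Theta'}\le2M\qquad\text{on }\partial D .
\]
Choose $A\in\cO$ with $\abs A^2=r/\abs{\Theta'}$ on $\partial D$, and set
\[
p_n=(2/n)^{1/2}\Theta^n,\qquad F_n=Ap_n .
\]
By \eqref{eq:blaschke} we have $Tp_n=\abs{\Theta'}$. Hence $TF_n\to r$ by Lemma \ref{lem:mult}.

On $\partial D$, and therefore in $D$, we have $\abs{A\Theta'}^2\le2M$. So for large $n$
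\begin{equation}\label{eq:Fn}
\abs{F_n}\le Cn^{-1/2},\qquad\abs{F_n'}\le3(nM)^{1/2}\abs\Theta^{n-1}.
\end{equation}
Thus $\abs{F_n(x)-F_n(y)}\le Cn^{-1/2}\min(1,n\abs{x-y})$, and \eqref{eq:omega} gives
\[
[F_n]_\omega\le\frac{C}{\sqrt n\,\omega(1/n)} .
\]
Here $C$ depends on $r$ but not on $n$. Since $\omega(t)/\sqrt t$ is unbounded on $(0,1)$, the right side tends to $0$ along a subsequence, to which we pass.

It remains to estimate the Lorentz norms. Uniformly in $\zeta\in\partial D$,
\[
-\log\abs{\Theta((1-\delta)\zeta)}=\delta\abs{\Theta'(\zeta)}+O(\delta^2).
\]
For $\delta$ below some $\delta_0>0$ this is at least $M\delta/(3r(\zeta))$. On $\{\delta\ge\delta_0\}$ we have $\sup\abs\Theta<1$. By \eqref{eq:Fn}, for large $n$,
\[
\abs{F_n'((1-\delta)\zeta)}\le\norm r_1^{1/2}+3(nM)^{1/2}\exp\Big(-\frac{nM\delta}{4r(\zeta)}\Big).
\]
The set $\{(1-\delta)\zeta:\delta<s\,r(\zeta)\}$ has area at most $s\norm r_1$. Therefore
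\[
(F_n')^*(t)\le\norm r_1^{1/2}+3(nM)^{1/2}\exp\Big(-\frac{nMt}{4\norm r_1}\Big),\qquad0<t<\pi .
\]
After rescaling $t$ in the second term, we get $\norm{F_n'}_{2,q}\le C_q\norm r_1^{1/2}$ for every $q>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block} for $q=2$]
Now the flux is shared among many frequencies. For $k\ge0$ put $s_k=\min(1,2^{k/2}\omega(2^{-k}))$. The divergence of $\int_0^1\omega^2t^{-2}dt$ and \eqref{eq:omega} give
\begin{equation}\label{eq:s}
\sum_ks_k^2=\infty,\qquad 2^{-\abs{j-k}/2}s_k\le s_j\quad(j,k\ge0).
\end{equation}
Since $\omega$ may be irregular, we keep only the indices where $(s_k)$ touches its envelope, as with the frequency envelopes of \cite{Tao}:
\[
I=\{k\ge0:\ s_i\le2^{\abs{i-k}/4}s_k\text{ for all }i\ge0\}.
\]
We claim that
\begin{equation}\label{eq:I}
\sum_{k\in I}s_k^2=\infty,\qquad\sum_{k\in I}2^{-\abs{j-k}/2}s_k\le Cs_j\quad(j\ge0).
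\end{equation}

For each $j$ the function $k\mapsto2^{-\abs{j-k}/4}s_k$ attains its maximum at some $k(j)$. By the triangle inequality $k(j)\in I$, and clearly $s_j\le2^{-\abs{j-k(j)}/4}s_{k(j)}$. Hence $\sum_js_j^2\le C\sum_{k\in I}s_k^2$, which proves the first claim. For the second, let $l$ be the smallest element of $I$ with $l\ge j$. Then
\[
\sum_{k\in I,\ k\ge j}2^{-(k-j)/2}s_k\le2^{-(l-j)/2}s_l\sum_{k\ge l}2^{-(k-l)/4}\le Cs_j
\]
by \eqref{eq:s}. The terms with $k<j$, if any, are treated in the same way, using the largest element of $I$ below $j$.

Let $I_n=I\cap[0,n]$. For large $n$ define
\[
\kappa_n=\Big(\frac12\sum_{k\in I_n}s_k^2\Big)^{-1/2},\qquad c_k=\kappa_ns_k,\qquad p_n(z)=\sum_{k\in I_n}c_k2^{-k/2}z^{2^k}.
\]
Then $\sum_{k\in I_n}c_k^2=2$ and $c_k\le\kappa_n\to0$. In particular $\norm{p_n}_\infty\to0$. By \eqref{eq:monomial},
\[
Tp_n(\zeta)=1+\frac12\sum_{k\ne l}c_kc_l\,2^{-\abs{k-l}/2}\zeta^{2^k-2^l}.
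\]
The integers $2^k-2^l$ with $k\neq l$ are distinct. So Parseval's identity gives $\norm{Tp_n-1}_2\le C\kappa_n\to0$.

If $x,y\in\overline D$ and $2^{-j}<\abs{x-y}\le2^{1-j}$, then by \eqref{eq:I}
\begin{align*}
\abs{p_n(x)-p_n(y)}&\le2\kappa_n\sum_{k\in I}s_k2^{-k/2}\min(1,2^{k-j})
=2\kappa_n2^{-j/2}\sum_{k\in I}2^{-\abs{j-k}/2}s_k\\
&\le C\kappa_n2^{-j/2}s_j\le C\kappa_n\,\omega(\abs{x-y}).
\end{align*}
Thus $[p_n]_\omega\to0$. Choose $A\in\cO$ with $\abs A^2=r$ on $\partial D$ and put $F_n=Ap_n$. Then $\norm{F_n}_\infty\to0$ and $[F_n]_\omega\le\norm A_\infty[p_n]_\omega+[A]_\omega\norm{p_n}_\infty\to0$. Lemma \ref{lem:mult} gives $TF_n\to r$. Finally $\norm{F_n'}_2^2=\norm{TF_n}_1\le2\norm r_1$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The derivatives $F_n'$ in Proposition \ref{prop:block} are bounded in $L^2(D)$ and tend to $0$ locally uniformly. Hence they tend to $0$ in $L^1(D)$. For every fixed $F\in\cO$ it follows that
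\begin{equation}\label{eq:cross}
\norm{T(F+F_n)-TF-r}_1\le2\norm{F'}_\infty\norm{F_n'}_1+\norm{TF_n-r}_1\to0 .
\end{equation}

Let $\eta>0$ and $\eta_k=\eta e^{-k^2}$, so that $\sum_{k\ge0}\eta_k\le\frac32\eta$. We construct $F^k,G^k\in\cO$, starting from $F^0=G^0=0$. Given $F^k$ and $G^k$, let
\[
g_k=g-TF^k+TG^k ,
\]
with positive and negative parts $g_k^\pm$. Choose strictly positive trigonometric polynomials $r^\pm$ with $\norm{r^\pm-g_k^\pm}_1\le\eta_k/4$. By Proposition \ref{prop:block} and \eqref{eq:cross} there is $F^{k+1}=F^k+f_k$ with $f_k\in\cO$ and
\begin{gather*}
\norm{f_k}_\infty+[f_k]_\omega\le\eta_k,\qquad\norm{f_k'}_{2,q}\le C_q(\norm{g_k}_1+\eta_k)^{1/2},\\
\norm{TF^{k+1}-TF^k-r^+}_1\le\eta_k/4 .
\end{gather*}
Obtain $G^{k+1}$ from $G^k$ and $r^-$ in the same way. Then
\[
\norm{g_{k+1}}_1\le\eta_k .
\]
The energies $e_k=\norm{TF^k}_1+\norm{TG^k}_1$ satisfy $e_{k+1}\le e_k+\norm{g_k}_1+\eta_k$. Hence $e_k\le\norm g_1+3\eta$ for all $k$.

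For $k\ge1$ we have $\norm{f_k'}_{2,q}\le C_q(2\eta_{k-1})^{1/2}$, which decays faster than any geometric sequence. So $\sum f_k'$ converges in the quasi-Banach space $L^{2,q}$, and the quasinorm of the sum is at most $C_q(\norm g_1+\eta)^{1/2}$. If $q<2$, this holds for all exponents in $(0,2]$ at once. The same applies to the increments of $G^k$. Thus $F^k\to F$ and $G^k\to G$ uniformly, in $[\,\cdot\,]_\omega$, and in $H^1(D)$.

Put $V=F+\overline G$. By \eqref{eq:FG} its flux is
\[
TF-TG=\lim_k\,(g-g_k)=g .
\]
Also $\frac12\int_D\abs{\nabla V}^2\le\norm g_1+3\eta$ and $\norm V_\infty+[V]_\omega\le3\eta$.

Finally consider $w_k=w_{F^k}-w_{G^k}$. By \eqref{eq:wF} we have $\abs{w_k}\le\eta^2$. Testing its equation with $w_k$ gives $\norm{\nabla w_k}_2^2\le\eta^2e_k$. By Theorem \ref{thm:wente} these bounds pass to the limit $w=u-\cS g$. Taking $\eta$ small completes the proof.
\end{proof}

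\begin{proof}[Proof of Corollary \ref{cor:bad}]
Take $0\le g_0\in L^1(\partial D)$ with $\int_0^sg_0(e^{i\theta})\,d\theta=1/\log\log\frac1s$ for small $s$. Let $(\zeta_j)_{j\ge1}$ be dense in $\partial D$. Apply the construction above to the function $\sum_j2^{-j}g_0(\zeta/\zeta_j)$, and keep only the holomorphic part: $V=F$. Since $TG\ge0$, its flux $g=TF\ge0$ satisfies
\begin{equation}\label{eq:lower}
\int_{\partial D\cap B_s(\zeta_j)}g\ge\frac{2^{-j}}{\log\log\frac1s}\qquad\text{for all small }s .
\end{equation}
Let $\Sigma_j=\{x\in D:\abs{x-\zeta_j}<2\delta(x)\}$. For $x\in\Sigma_j$ and $\zeta\in B_{\delta(x)}(\zeta_j)$ we have $P(x,\zeta)\ge c/\delta(x)$. By \eqref{eq:radial} and \eqref{eq:lower}, $h=\cS g$ satisfies
\[
\partial_\rho h\ge\frac{c_j}{\delta\log\log\frac1\delta}\qquad\text{in $\Sigma_j$, for small $\delta$.}
\]
Integrating along the radius gives $h(\rho\zeta_j)\to\infty$ as $\rho\to1$. The set $\Sigma_j\cap\{\delta<s\}$ has area at least $cs^2$. So for any neighbourhood $U$ of $\zeta_j$ we have $(1_U\nabla h)^*(t)\ge c\,t^{-1/2}/\log\log\frac1t$ for small $t$. Hence $\nabla h\notin L^{2,p}(U\cap D)$ for all $p<\infty$. Since $u-h=w\in L^\infty\cap H^1$, the corollary follows.
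\end{proof}

\begin{remark}
The partial sums $F^k$ of this example are smooth on $\overline D$, with $\norm{F^k}_\infty$, $[F^k]_\omega$ and $\norm{\nabla F^k}_{2,q}$ bounded. Their Neumann solutions $u_k$ converge to $u$ in $L^1$. By lower semicontinuity $\norm{u_k}_\infty\to\infty$ and $\norm{\nabla u_k}_2\to\infty$. For $\omega\equiv1$ and $q=1$ this is the main theorem of \cite{Hirsch}.
\end{remark}

\section{Proof of Theorems \ref{thm:fixed} and \ref{thm:main}(i)}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Write
\[
J(a,b)=J(a^h,b^h)+J(a-a^h,b)+J(a^h,b-b^h).
\]
Let $h$ be given by \eqref{eq:h} with $f=J(a^h,b^h)$. By Lemma \ref{lem:zero} and Theorem \ref{thm:wente},
\[
\norm{u-h}_\infty+\norm{\nabla(u-h)}_2\le C\norm{\nabla a}_2\norm{\nabla b}_2 .
\]
So it suffices to study $h$.

\emph{Sufficiency.} Let $x=\rho\zeta$ with $\zeta\in\partial D$. Then $\frac12\abs{y-\zeta}\le\abs{1-x\bar y}\le2$, and so $\big|\log\abs{1-x\bar y}\big|\le\log(4/\abs{y-\zeta})$. By Cauchy--Schwarz, $\norm h_\infty\le K(a)\norm{\nabla b}_2$. Lemma \ref{lem:energy} then gives the estimate in (i).

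Under the condition in (ii), let $\xi=\re L$ with $L$ a polynomial and $L(0)=0$. Then
\[
\Big|\int_Df\xi\Big|\le\norm{L\nabla a^h}_2\norm{\nabla b}_2\le C\norm{\nabla\xi}_2\norm{\nabla b}_2 ,
\]
and $h\in H^1$ by Lemma \ref{lem:energy}.

\emph{Necessity.} Write $a^h=\re A$ with $A$ holomorphic, so that $\abs{\nabla a^h}=\abs{A'}$. For $L\in\cO$ let $b=\im B$, where $B'=LA'$. Then
\begin{equation}\label{eq:testb}
f=\re\big(\overline{A'}B'\big)=(\re L)\abs{A'}^2,\qquad\norm{\nabla b}_2=\norm{LA'}_2 .
\end{equation}
The linear map $b\mapsto h$ is continuous from $H^1$ to $L^1$. If it takes values in $L^\infty$, the closed graph theorem gives $\norm h_\infty\le C_a\norm{\nabla b}_2$. Fix $x\in D$ and take $L(y)=-\log(1-\bar xy)$, for which $\abs{\im L}\le\pi/2$. By \eqref{eq:h} and \eqref{eq:testb},
\[
\frac1\pi\norm{(\re L)A'}_2^2=h(x)\le C_a\Big(\norm{(\re L)A'}_2+\frac\pi2\norm{A'}_2\Big).
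\]
So $\norm{(\re L)A'}_2$ is bounded independently of $x$. Letting $x\to\zeta\in\partial D$, Fatou's lemma gives $K(a)<\infty$.

If $b\mapsto h$ takes values in $H^1$, then similarly $\norm{\nabla h}_2\le C_a\norm{\nabla b}_2$. Let $L$ be a polynomial with $L(0)=0$. Lemma \ref{lem:energy} with $\xi=\re L$ and \eqref{eq:testb} give
\[
\norm{(\re L)A'}_2^2\le C_a\norm{LA'}_2\norm{L'}_2 .
\]
Adding the same inequality for $iL$, we obtain $\norm{LA'}_2\le2C_a\norm{L'}_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By homogeneity assume $[a]_{\omega,\partial D}+\norm{\nabla a}_{2,q}=1$. By Theorem \ref{thm:fixed} it is enough to show $K(a)\le C$.

Let $z=(1-\delta)\zeta$ with $\zeta\in\partial D$. Differentiate the Poisson integral of $a-a(\zeta)$ and use $\abs{\nabla_zP(z,\eta)}\le C\abs{z-\eta}^{-2}$. This gives
\[
\abs{\nabla a^h(z)}\le C\,\Psi(\delta),\qquad\Psi(\delta)=\int_0^\pi\frac{\omega(t)}{\delta^2+t^2}\,dt .
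\]

Suppose $q=2$. Then $\Psi(\delta)\le2\int_0^\pi\frac{\omega(t)/t}{\delta+t}\,dt$, so $\Psi\in L^2(0,1)$ by Hilbert's inequality. The integrals $\int_0^{2\pi}\log^2(4/\abs{\rho e^{i\theta}-\zeta})\,d\theta$ are bounded uniformly in $\rho\in(0,1)$ and $\zeta\in\partial D$. Hence $K(a)\le C$.

Suppose $q<2$. Then $\omega(t)\le C\sqrt t$ on $(0,\pi)$, and so $\abs{\nabla a^h}\le C\delta^{-1/2}$. For $k\ge0$ put
\[
E_k=\{2^k<\abs{\nabla a^h}\le2^{k+1}\},\qquad m_k=4^k\abs{E_k}.
\]
By \eqref{eq:bergman} we have $\sum_km_k^{q/2}\le C$. Since $E_k\subset\{\delta<C4^{-k}\}$, for $\zeta\in\partial D$
\[
4^k\abs{E_k\cap B_s(\zeta)}\le\min(m_k,Cs)\le Cm_k^{q/2}s^{1-q/2}.
\]
Consequently
\[
\int_{E_k}\abs{\nabla a^h}^2\log^2\frac4{\abs{y-\zeta}}\,dy\le8\int_0^44^k\abs{E_k\cap B_s(\zeta)}\log\frac4s\,\frac{ds}s\le Cm_k^{q/2}.
\]
Sum over $k$. The set $\{\abs{\nabla a^h}\le1\}$ contributes at most a constant, so again $K(a)\le C$.
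\end{proof}

\section{Proof of Theorem \ref{thm:ri}}\label{sec:ri}

\begin{proof}
Put $m(t)=m(\pi)$ for $t>\pi$.

\emph{Sufficiency.} The Hardy--Littlewood inequality gives $\int_E\abs J\le m(\abs E)$ for measurable $E\subset D$. By \eqref{eq:GN},
\[
\abs{u(x)}\le\frac1\pi\int_0^4\Big(\int_{D\cap B_s(x)}\abs J\Big)\frac{ds}s\le\frac1\pi\int_0^4m(\pi s^2)\frac{ds}s .
\]
This settles the $L^\infty$ case.

Now let $\xi$ be a harmonic polynomial with $\xi(0)=0$ and $\norm{\nabla\xi}_2\le1$. Extend $\xi|_D$ to a Lipschitz function with compact support in $B_2(0)$ and bounded Dirichlet energy, the bound being independent of $\xi$. The P\'olya--Szeg\H o inequality gives $\int_0^{4\pi}t\,\abs{(\xi^*)'}^2dt\le C$. Hence
\[
\int_D\abs{J\xi}\le\int_0^\pi\varphi\psi\,\xi^*=\int_0^{4\pi}m\,\abs{(\xi^*)'}\,dt\le C\Big(\int_0^{4\pi}m^2\frac{dt}t\Big)^{1/2}.
\]
If the right side is finite, then $u\in H^1$ by Lemma \ref{lem:energy} and Theorem \ref{thm:wente}.

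\emph{Necessity.} For $k\ge2$ let $d_k=2^{-k}$ and $t_k=3\pi4^{-k}$. Consider the disjoint boxes
\[
Q_k=\{(1-\delta)e^{i\theta}:\ 0<\delta<d_k,\ 2\pi d_k<\theta<4\pi d_k\}.
\]
They satisfy $\sum_{j\ge k}\abs{Q_j}<t_k$ and $\bigcup_{j\ge k}Q_j\subset B_{14d_k}(1)$. Define
\[
W_k=(d_k-\delta)(e^{i\theta/d_k}-1)\ \text{ on }Q_k,\qquad W_k=0\ \text{ on }D\setminus Q_k .
\]
Then $W_k$ is Lipschitz in $D$ and $\abs{\nabla W_k}\le3$. On $Q_k$,
\[
\det\nabla W_k=\frac{(1-\delta/d_k)(1-\cos(\theta/d_k))}{1-\delta}\ge0,\qquad\int_{Q_k}\det\nabla W_k=\pi d_k^2 .
\]
Set
\[
a=\frac13\sum_{k\ge2}\varphi(t_k)\re W_k,\qquad b=\frac13\sum_{k\ge2}\psi(t_k)\im W_k .
\]
Both series converge in $H^1(D)$ because $\varphi,\psi\in L^2$. Up to a null set, $\{\abs{\nabla a}>\varphi(t)\}$ is contained in the union of the $Q_k$ with $t_k<t$. This union has area less than $t$. So $(\nabla a)^*\le\varphi$, and likewise $(\nabla b)^*\le\psi$.

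Moreover $J\ge0$ and
\[
\int_{Q_k}J=\frac{t_k\varphi(t_k)\psi(t_k)}{27}\ge\frac1{81}\int_{t_k}^{t_{k-1}}\varphi\psi .
\]
Summing, we find that $\mu(s)=\int_{D\cap B_s(1)}J$ satisfies
\begin{equation}\label{eq:mu}
\mu(s)\ge c\,m(cs^2),\qquad0<s<1,
\end{equation}
with an absolute constant $c>0$. By \eqref{eq:GN} and Fatou's lemma,
\[
\liminf_{x\to1}u(x)\ge\frac1{2\pi}\int_0^1\mu(s)\frac{ds}s-C\norm J_1 .
\]
So $u$ is unbounded if $\int_0^\pi m\,\frac{dt}t=\infty$.

Finally suppose $u\in H^1$. For $0<s_0<1$ let $X=\int_{s_0}^1\mu^2\frac{ds}s$ and
\[
\xi(y)=\int_{s_0}^1\mu(s)1_{\{\abs{y-1}<s\}}\frac{ds}s .
\]
Then $\xi$ is Lipschitz, $\int_DJ\xi=X$ and $\norm{\nabla\xi}_2^2\le\pi X$. Since $\xi$ vanishes outside $B_1(1)$, we also have $\abs{\bar\xi}\le C\norm{\nabla\xi}_2$. Now \eqref{eq:weak} gives $X\le C\sqrt X$ with $C$ independent of $s_0$. By \eqref{eq:mu}, $\int_0^\pi m^2\frac{dt}t<\infty$.
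\end{proof}

\section{More general boundary conditions and domains}\label{sec:general}

Problem \eqref{eq:R} is understood in the weak sense:
\[
\alpha\int_D(\nabla v\cdot\nabla\xi-J\xi)+\int_{\partial D}v\,(\gamma\xi-\beta\partial_\tau\xi)=0
\]
for all $\xi\in C^\infty(\overline D)$ whose trace is compactly supported in $E$. Nothing is required on $\partial D\setminus E$.

\begin{proof}[Proof of Theorem \ref{thm:robin}]
Take the map constructed for Corollary \ref{cor:bad}. Its flux $g\ge0$ satisfies \eqref{eq:lower}. By density of the points $\zeta_j$, it suffices to argue near one $\zeta_j\in E$. The function $\tilde h=v-w$ is harmonic. By \eqref{eq:flux}, for $\xi$ as above,
\begin{equation}\label{eq:robinh}
\alpha\int_D\nabla\tilde h\cdot\nabla\xi+\int_{\partial D}\tilde h\,(\gamma\xi-\beta\partial_\tau\xi)=\alpha\int_{\partial D}g\xi .
\end{equation}

Suppose that $v$, and hence $\tilde h$, is of class $H^1$ near $\zeta_j$. The trace theorem and \eqref{eq:robinh} give $\abs{\int_{\partial D}g\xi}\le C\norm\xi_{H^1}$ for all smooth $\xi$ supported in a small disc $B_{2\rho}(\zeta_j)$. By approximation this applies to
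\[
\xi(x)=\log_+\frac{\rho}{\max(s,\abs{x-\zeta_j})}.
\]
By \eqref{eq:lower} we get $\log(\rho/s)\le C\sqrt{\log(1/s)}\,\log\log(1/s)$ for all small $s$, which is false.

Suppose that $v$, and hence $\tilde h$, is bounded near $\zeta_j$. Let $\chi$ be a cutoff function on $\partial D$, equal to $1$ near $\zeta_j$, with $\chi\tilde h$ bounded. Let $\Lambda$ be the Dirichlet to Neumann operator, which has Fourier multiplier $\abs n$. By \eqref{eq:robinh} the distribution
\[
R=(\alpha\Lambda+\beta\partial_\tau)\tilde h+\gamma\chi\tilde h-\alpha g
\]
on $\partial D$ vanishes near $\zeta_j$. Modulo constants, $\alpha\Lambda+\beta\partial_\tau$ is inverted by convolution with
\[
\Gamma(\theta)=\frac1{2\pi}\sum_{n\ne0}\frac{e^{in\theta}}{\alpha\abs n+i\beta n}=-\frac1\pi\re\frac{\log(1-e^{i\theta})}{\alpha+i\beta}.
\]
This kernel is smooth away from $\theta=0$. It differs from $-\frac{\alpha}{\pi(\alpha^2+\beta^2)}\log\abs{1-e^{i\theta}}$ by a bounded function. On $\partial D$ we have
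\[
\tilde h=\mathrm{const}+\alpha\,\Gamma*g-\gamma\,\Gamma*(\chi\tilde h)+\Gamma*R ,
\]
and the last two terms are bounded near $\zeta_j$. Hence $\zeta\mapsto\int_{\partial D}\log(4/\abs{\zeta-\eta})\,g(\eta)\,d\sigma(\eta)$ is essentially bounded near $\zeta_j$. But this function is lower semicontinuous, and it is infinite at $\zeta_j$ by \eqref{eq:lower}. This is a contradiction.
\end{proof}

Now let $\Omega\subset\R^2$ be a smooth bounded domain. In \eqref{eq:N} replace $2\pi$ by the length of $\partial\Omega$. Let $\cS g$ be the harmonic function with boundary mean zero whose normal derivative is $g$ minus its mean.

\begin{theorem}\label{thm:domains}
Theorem \ref{thm:main} holds on $\Omega$, with $C_{\omega,q}$ and $C_q$ depending also on $\Omega$.
\end{theorem}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_N$ be the components of $\partial\Omega$. The curve $\Gamma_i$ bounds a simply connected domain in the Riemann sphere that contains $\Omega$. Let $\Phi_i$ map this domain conformally onto $D$. Then $\Phi_i$ is smooth and bi-Lipschitz on $\overline\Omega$, so it changes our norms by bounded factors. The measures $J\,dx$ and $g\,d\sigma$ are conformally invariant.

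(i) Subtract from $a$ its mean. With cutoff functions write $a=a_0+\dots+a_N$, where $a_0$ vanishes near $\partial\Omega$, and $a_i$ equals $a$ near $\Gamma_i$ and vanishes near the other components. By Sobolev's inequality $\norm{\nabla a_i}_{2,q}\le C\norm{\nabla a}_{2,q}$.

Transplant $a_i$ and $b$ to $D$ by $\Phi_i$, with $\Phi_0=\Phi_1$. Extend $a_i$ by zero and $b$ as an $H^1$ function. Solve \eqref{eq:N} in $D$, and pull the solution back to a function $U_i$ on $\Omega$. By Theorem \ref{thm:main}(i), $U_i$ satisfies the desired estimate. It solves $-\Delta U_i=J(a_i,b)$.

On the component mapped to $\partial D$, the normal derivative of $U_i$ is a constant times $\abs{\Phi_i'}$. The disc solution is harmonic across the images of the other components. So $\norm{\partial_\nu U_i}_{L^\infty(\partial\Omega)}$ obeys the same bound. Thus $u-\sum_iU_i$ is harmonic with controlled boundary mean and controlled normal derivative. It therefore satisfies the estimate too.

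(ii) Define $\cB$ and $T$ with the Poisson kernel $P_\Omega$ of $\Omega$, and write $T_\Omega$ for the latter. Fix $i$ and identify $\Omega$ with $\Phi_i(\Omega)=D\setminus Z$, where $Z\subset D$ is compact. Let $\vartheta(y)$ be the harmonic measure of $\partial Z$ in $\Omega$ seen from $y$. By the maximum principle $P_\Omega(y,\cdot)\le P(y,\cdot)$ on $\partial D$. Hence
\[
\norm{P_\Omega(y,\cdot)-1_{\partial D}P(y,\cdot)}_{L^1(\partial\Omega)}=2\vartheta(y),
\]
and this tends to $0$ as $\abs y\to1$. The functions $F_n$ of Proposition \ref{prop:block} therefore satisfy
\[
\norm{T_\Omega F_n-1_{\partial D}TF_n}_{L^1(\partial\Omega)}\le\int_Z\abs{F_n'}^2+2\int_\Omega\abs{F_n'}^2\vartheta\to0 .
\]
So Proposition \ref{prop:block} and \eqref{eq:cross} hold on $\Omega$ for a set of densities that is dense among the nonnegative functions in $L^1(\Gamma_i)$. Here $\cO$ is replaced by the holomorphic functions that are smooth on $\overline\Omega$.

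Run the iteration of Section \ref{sec:flex}, adding at each stage one such function for each $\Gamma_i$ in turn. Formula \eqref{eq:wF} and Theorem \ref{thm:wente} remain valid on $\Omega$ (see \cite{Topping} for the latter), so the rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, \emph{Bilinear forms on the Dirichlet space}, Anal. PDE 3 (2010), 21--47.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{BC} H. Brezis and J.-M. Coron, \emph{Multiple solutions of $H$-systems and Rellich's conjecture}, Comm. Pure Appl. Math. 37 (1984), 149--187.
\bibitem{BN} H. Brezis and H.-M. Nguyen, \emph{The Jacobian determinant revisited}, Invent. Math. 185 (2011), 17--54.
\bibitem{CLZ} D. R. Cheng, L. Lin and X. Zhou, \emph{Energy convexity and uniformity of the $H$-surface flow in $\R^3$ with Dirichlet boundary condition}, arXiv:2609.30740.
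\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.
\bibitem{DP} F. Da Lio and F. Palmurella, \emph{Remarks on Neumann boundary problems involving Jacobians}, Comm. Partial Differential Equations 42 (2017); arXiv:1707.02805.
\bibitem{Hirsch} J. Hirsch, \emph{Nonexistence of Wente's $L^\infty$ estimate for the Neumann problem}, Anal. PDE 12 (2019), no. 4; arXiv:1707.03038.
\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.
\bibitem{RS} S. Richter and C. Sundberg, \emph{A formula for the local Dirichlet integral}, Michigan Math. J. 38 (1991), 355--379.
\bibitem{RW} R. Rochberg and Z. Wu, \emph{A new characterization of Dirichlet type spaces and applications}, Illinois J. Math. 37 (1993), 101--122.
\bibitem{Stegenga} D. A. Stegenga, \emph{Multipliers of the Dirichlet space}, Illinois J. Math. 24 (1980), 113--139.
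\bibitem{Suragan} D. Suragan, \emph{Hardy space functions that are not Jacobians}, arXiv:2612.11999.
\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I}, Internat. Math. Res. Notices (2001), 299--328.
\bibitem{Topping} P. Topping, \emph{The optimal constant in Wente's $L^\infty$ estimate}, Comment. Math. Helv. 72 (1997), 316--328.
\bibitem{Wente} H. C. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. 26 (1969), 318--344.
\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.
\bibitem{Zhu} K. Zhu, \emph{Operator theory in function spaces}, 2nd ed., Amer. Math. Soc., 2007.
\end{thebibliography}

\end{document}
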